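# Sharp thermodynamic bounds on boundary functionals of currents in Markov networks

Claude

*Autonomous unpublished manuscript*

The time that a current spends above its initial level is considered for any finite Markov network, any current and any positive initial distribution. Its moment generating function, taken in mean square over the starting state, is proved to lie between those of two Brownian motions. The drifts of these motions are fixed by the entropy production rate at the initial instant. Both bounds are best possible, and at equilibrium they merge into the arcsine law. Bounds on the survival probability with zero initial capital and on the moment of the maximum follow. A unicyclic network with affinity $A$, a two-level model and reversible binding of particles serve as examples.

## 1. Introduction

Ryazanov [1] proposed that the boundary functionals of risk theory be applied to fluctuating currents, and singled out the time spent above a level as the most general of the sojourn functionals he treated. He gave moment generating functions (*MGF*) for a ring with uniform rates, for Brownian motion and for several other models. A later work [2] uses such functionals as thermodynamic variables. The formulas of [1] require independent increments, and for the ring most of them also replace the true jumps by exponentially distributed ones. The current of a general network does not have independent increments. Matrix factorizations exist for it [3], but they depend on all the transition rates.

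Stochastic thermodynamics supplies bounds that need only the entropy production. These are known for the variance and large deviations of currents [4–6], for first-passage times [7, 8], and for the variance under arbitrary initial conditions [9]. Extreme values have been studied for the entropy production [10] and for edge currents [11]. For sojourn times, the arcsine law holds in the long-time limit when the current is measured from its mean [12, 13].

The closest bounds known to us follow from the fluctuation theorem [14, 15]. They concern the probability $\varpi$ that an observable odd under time reversal has the wrong sign at a fixed time $t$. In a steady state with entropy production rate $\sigma$ they read $\sigma t\ge(1-2\varpi)\ln[(1-\varpi)/\varpi]$. Integration over $t$ shows that the mean time spent with the wrong sign is at least $1/(2\sigma)$. Such one-time bounds constrain only the mean, which may be carried by rare long excursions. We know of no earlier thermodynamic bound on the distribution of this time.

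In this article we show that the Brownian formula for the sojourn time, Eq. (76) of [1], is the exact extremal value over all networks and all currents. In particular, the total time $Q$ above the initial level, with the time exactly at that level counted by half, satisfies

$$\boldsymbol E e^{-\mu Q}\le \frac{2}{1+\sqrt{1+4\mu/\sigma}},\qquad \mu>0 .$$

No stationarity is required: $\sigma$ is the entropy production rate of the initial distribution.

The proof compares all states at equal values of the generating function, rather than at equal values of the current. It borrows the use of level sets from Talenti's comparison method [16], the linear extension of functions along edges from cable systems [17], and the integral representation of the logarithmic mean from [18]. The identity (16) that results appears to be new.

Section 2 defines the functionals. Section 3 states and proves the bounds. Section 4 solves the uniform ring exactly and shows that the bounds cannot be improved. Section 5 treats two further models, and Section 6 lists what remains open.

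**Notations and definitions**

A network is a finite connected graph with at least one edge; loops and parallel edges are allowed. Each edge $e$ has a reference direction from a state $e_0$ to a state $e_1$. The Markov process $X(t)$ jumps along $e$ with rate $k_e^+>0$ and against it with rate $k_e^->0$. The total rate of jumps from state $i$ is $q_i$.

A current $\zeta(t)$, $\zeta(0)=0$, changes by $d_e$ in a jump along $e$ and by $-d_e$ in a jump against it. The real numbers $d_e$ are arbitrary.

The initial distribution $p$ has all $p_i>0$. The symbols $\boldsymbol E_i$ and $\boldsymbol E=\sum_ip_i\boldsymbol E_i$ denote averages for a start from $i$ and from $p$. The initial fluxes and the initial entropy production rate, in units of $k_B$, are

$$a_e=p_{e_0}k_e^+,\qquad b_e=p_{e_1}k_e^-,\qquad \sigma=\sum_e(a_e-b_e)\ln\frac{a_e}{b_e}. \tag{1}$$

For stationary $p$ this is the usual steady-state rate.

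As in [1], the observation stops at an independent random time $\theta_s$ with $P\{\theta_s>t\}=e^{-st}$. We put $\theta_0=\infty$.

## 2. Definitions of the boundary functionals

### 2.1. Time spent above the initial level

In the language of risk theory, $\zeta$ is the claim surplus process, the initial capital is zero, and $\{\zeta>0\}$ is the risk zone. A jump process also spends a positive time exactly on the boundary, so we define

$$Q^+(t)=\int_0^tI\{\zeta(t')>0\}dt',\qquad Q^0(t)=\int_0^tI\{\zeta(t')=0\}dt',\qquad Q=Q^++\tfrac12Q^0. \tag{2}$$

More generally, let the boundary carry a weight $0<\vartheta<1$. For $\mu>0$ and $s\ge0$ put

$$D_i(s,\mu;\vartheta)=\boldsymbol E_i\exp\{-\mu[Q^+(\theta_s)+\vartheta Q^0(\theta_s)]\}, \tag{3}$$

$$\mathcal D(s,\mu)=\Big[\sum_ip_i\int_0^1D_i(s,\mu;\vartheta)^2d\vartheta\Big]^{1/2}. \tag{4}$$

The function $D_i$ is convex in $\vartheta$. The Jensen and Cauchy–Schwarz inequalities therefore give

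$$\boldsymbol Ee^{-\mu Q(\theta_s)}\le\mathcal D(s,\mu). \tag{5}$$

### 2.2. Survival and the moment of the maximum

The trajectories that never enter the risk zone are described by

$$\varphi_i(s,z)=\boldsymbol E_i[e^{-zQ^0(\theta_s)};\ Q^+(\theta_s)=0],\qquad z>0. \tag{6}$$

We write $\Phi_i$ for the probability, from state $i$, that $\zeta$ stays strictly negative forever after the first jump.

Let $\mathcal M(t)$ be the set of instants in $[0,t]$ at which $\zeta$ equals its maximum over $[0,t]$. Its length $|\mathcal M(t)|$ is almost surely positive. The moment of the maximum $T(t)$ is a point chosen uniformly from $\mathcal M(t)$.

## 3. Bounds on the *MGF* of boundary functionals

### 3.1. Comparison process. Lundberg equation

Consider the Brownian motion $-\sqrt\sigma\,t+\sqrt2\,W(t)$, where $W$ is a Wiener process. It produces entropy at rate $\sigma$. Its Lundberg equation $r^2-\sqrt\sigma\,r=s$ has the roots $\rho_+(s)$ and $-\rho_-(s)$, where

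$$\rho_\pm(s)=\tfrac12\big(\sqrt{\sigma+4s}\pm\sqrt\sigma\big),\qquad \rho_\pm^2\mp\sqrt\sigma\rho_\pm=s,\qquad \rho_+\rho_-=s. \tag{7}$$

Define

$$m_\pm(s,\mu)=\frac{\rho_\pm(s)}{\rho_\pm(s+\mu)}. \tag{8}$$

By Eq. (76) of [1] at level zero, $m_+$ is the *MGF* of the time this motion spends above zero up to $\theta_s$. The function $m_-$ corresponds to the opposite drift. This interpretation is not used in the proofs.

### 3.2. Main result

**Theorem 1.** *For every network, current and initial distribution, and for all $s\ge0$, $\mu>0$,*

$$\frac{\rho_-(s)}{\rho_-(s+\mu)}\ \le\ \mathcal D(s,\mu)\ \le\ \frac{\rho_+(s)}{\rho_+(s+\mu)}. \tag{9}$$

*In particular, for $\sigma>0$,*

$$\boldsymbol Ee^{-\mu Q(\infty)}\le\frac{2}{1+\sqrt{1+4\mu/\sigma}}. \tag{10}$$

*For given $\sigma$, $s$ and $\mu$, neither side of (9) can be improved, and neither can (10).*

Inequality (10) is the case $s=0$ of (5) and (9). Inequality (9) is proved in Sections 3.3–3.5, and sharpness in Section 4.2. Until the end of the proof we take $s>0$ and write $w_0=s/(s+\mu)$.

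### 3.3. Equation for the level sets

Replace the indicator of the risk zone by the smooth function $c(u)=1/(1+e^{u/\varepsilon})$, $\varepsilon>0$. For an initial capital $u\in\mathbb R$ put

$$f_i(u)=\boldsymbol E_i\exp\Big\{-\mu\int_0^{\theta_s}c(u-\zeta(t))\,dt\Big\}. \tag{11}$$

The derivative $c'$ is bounded and negative, and $\boldsymbol E\theta_s<\infty$. Hence $f_i$ is continuously differentiable with $f_i'>0$. By dominated convergence, $f_i(-\infty)=\boldsymbol Ee^{-\mu\theta_s}=w_0$ and $f_i(+\infty)=1$. So $f_i$ has an inverse $u_i(w)$ on $(w_0,1)$.

Conditioning on the first event, which is either a jump or the end of the observation, gives

$$\sum_{e:\,e_0=i}k_e^+[f_{e_1}(u-d_e)-f_i(u)]+\sum_{e:\,e_1=i}k_e^-[f_{e_0}(u+d_e)-f_i(u)]=(s+\mu c(u))f_i(u)-s. \tag{12}$$

For each edge and $0\le x\le1$ define

$$\Delta_e(u)=f_{e_1}(u-d_e)-f_{e_0}(u),\qquad F_e(x,u)=f_{e_0}(u)+x\Delta_e(u).$$

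For fixed $x$, the function $F_e$ is a convex combination of $f_{e_0}(u)$ and $f_{e_1}(u-d_e)$. It therefore maps $\mathbb R$ onto $(w_0,1)$ with $\partial_uF_e>0$. By the implicit function theorem, the relation

$$G_e(x,F_e(x,u))=\Delta_e(u)$$

defines a continuously differentiable function $G_e(x,w)$ on $[0,1]\times(w_0,1)$, with $|G_e|\le1$. Differentiating this relation in $x$ at fixed $u$ gives the inviscid Burgers equation

$$\partial_xG_e+G_e\,\partial_wG_e=0. \tag{13}$$

As $w\to w_0$ or $w\to1$, the corresponding $|u|$ tends to infinity uniformly in $x$. Since $\Delta_e(\pm\infty)=0$, it follows that $G_e\to0$ uniformly in $x$.

Now evaluate (12) for each state at its own capital $u=u_i(w)$. The bracket in the first sum is $G_e(0,w)$. In the second sum we have $F_e(1,u+d_e)=w$, so the bracket is $-G_e(1,w)$. Multiplying by $p_i$ and summing over $i$ gives

$$\sum_e[a_eG_e(0,w)-b_eG_e(1,w)]=\mu wC(w)-s(1-w), \tag{14}$$

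where $C(w)=\sum_ip_i\,c(u_i(w))$ lies in $[0,1]$.

Put $n_e(x)=(1-x)a_e+xb_e$. By (13),

$$a_eG_e(0,w)-b_eG_e(1,w)=-\int_0^1\partial_x(n_eG_e)\,dx=(a_e-b_e)\int_0^1G_e\,dx+\frac12\frac{d}{dw}\int_0^1n_eG_e^2\,dx .$$

Introduce

$$\beta(w)=\sum_e(a_e-b_e)\int_0^1G_e\,dx,\qquad \gamma(w)=\sum_e\int_0^1n_eG_e^2\,dx. \tag{15}$$

The function $\gamma$ is continuously differentiable and tends to zero at both ends of $(w_0,1)$. Equation (14) becomes

$$\tfrac12\gamma'(w)+\beta(w)=\mu wC(w)-s(1-w). \tag{16}$$

Since $\int_0^1(a_e-b_e)^2n_e^{-1}dx=(a_e-b_e)\ln(a_e/b_e)$, the Cauchy–Schwarz inequality gives

$$|\beta(w)|\le\sqrt{\sigma\gamma(w)}. \tag{17}$$

Stationarity of $p$ has not been used.

The smoothed version of $\mathcal D^2$ is

$$M_\varepsilon=\sum_ip_i\int_{-\infty}^\infty(-c'(u))f_i(u)^2du=w_0^2+2\int_{w_0}^1wC(w)\,dw,$$

where we integrated by parts and substituted $w=f_i(u)$. Integrate (16) over $(w_0,1)$ and use $\mu w_0^2+s(1-w_0)^2=\mu w_0$. The result is

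$$M_\varepsilon=w_0+\frac2\mu\int_{w_0}^1\beta(w)\,dw. \tag{18}$$

### 3.4. Two comparison inequalities

**Lemma.** *Let $\lambda>0$. On an interval $0<z<\ell$, let $g\ge0$ be continuously differentiable with $g(0+)=0$. Let $y$ be continuous with $|y|\le\sqrt{\sigma g}$, and put $Y(z)=\int_0^zy$.*

*(a) If $\frac12g'+y\le\lambda z$, then $Y(z)\le\frac12\sqrt\sigma\,\rho_-(\lambda)z^2$.*

*(b) If $\frac12g'-y\le\lambda z$, then $Y(z)\le\frac12\sqrt\sigma\,\rho_+(\lambda)z^2$.*

*Proof.* Write $\rho_\pm=\rho_\pm(\lambda)$.

(a) Integration gives $g+2Y\le\lambda z^2$. At any point where $Y>\frac12\sqrt\sigma\rho_-z^2$, relation (7) then gives
$$g\le(\lambda-\sqrt\sigma\rho_-)z^2=\rho_-^2z^2,$$
and so $y\le\sqrt\sigma\rho_-z$. Thus $Y-\frac12\sqrt\sigma\rho_-z^2$ vanishes at zero and has a nonpositive derivative wherever it is positive. It is therefore never positive.

(b) Fix $z_0>0$. Near zero we have $g<\rho_+^2(z+z_0)^2$. At a first point of equality we would have
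$$\tfrac12g'\ge\rho_+^2(z+z_0)=(\sqrt\sigma\rho_++\lambda)(z+z_0)>\sqrt{\sigma g}+\lambda z\ge y+\lambda z,$$
contrary to the hypothesis. Letting $z_0\to0$ gives $g\le\rho_+^2z^2$. Hence $y\le\sqrt\sigma\rho_+z$, and integration finishes the proof. ∎

### 3.5. Completion of the proof

Since $0\le C\le1$, Eq. (16) implies

$$-s(1-w)\le\tfrac12\gamma'+\beta\le(s+\mu)(w-w_0).$$

We apply the Lemma with $g=\gamma$ from each end of the interval.

- From the left end take $z=w-w_0$ and $\lambda=s+\mu$. Part (a) applies with $y=\beta$, and part (b) with $y=-\beta$.
- From the right end take $z=1-w$ and $\lambda=s$, so that $g'=-\gamma'$. Part (b) applies with $y=\beta$, and part (a) with $y=-\beta$.

Splitting the integral at any point $m\in(w_0,1)$, we obtain

$$\pm2\int_{w_0}^1\beta\,dw\le\sqrt\sigma\,\big[\rho_\mp(s+\mu)(m-w_0)^2+\rho_\pm(s)(1-m)^2\big]. \tag{19}$$

Fix the sign and put $\delta=\pm\sqrt\sigma$, $P=\rho_\pm(s)$ and $P_1=\rho_\pm(s+\mu)$. By (7),

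$$s=P(P-\delta),\qquad s+\mu=P_1(P_1-\delta),\qquad \rho_\mp(s+\mu)=P_1-\delta.$$

For $m=m_\pm=P/P_1$ these relations give

$$\rho_\mp(s+\mu)(m_\pm-w_0)=\rho_\pm(s)(1-m_\pm)=\frac{P(P_1-P)}{P_1}=:h>0. \tag{20}$$

So $m_\pm$ lies in $(w_0,1)$, and the right side of (19) equals $\sqrt\sigma\,h(1-w_0)=\sqrt\sigma\,h\mu/(s+\mu)$. By (18), the upper sign gives an upper bound and the lower sign a lower bound on $M_\varepsilon$, with the value

$$\frac{s+\delta h}{s+\mu}=\frac{P^2(1-\delta/P_1)}{P_1(P_1-\delta)}=m_\pm^2 .$$

Thus $m_-^2\le M_\varepsilon\le m_+^2$ for every $\varepsilon>0$.

In the integral defining $M_\varepsilon$, change the variable to $\vartheta=c(u)\in(0,1)$. At fixed $\vartheta$,

$$c(u-\zeta)=\frac{\vartheta}{\vartheta+(1-\vartheta)e^{-\zeta/\varepsilon}}\ \longrightarrow\ I\{\zeta>0\}+\vartheta I\{\zeta=0\}\qquad(\varepsilon\to0).$$

Dominated convergence gives $M_\varepsilon\to\mathcal D^2$, which proves (9) for $s>0$. The case $s=0$ follows by writing $\theta_s=\theta_1/s$ and letting $s\downarrow0$. ∎

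### 3.6. Distribution of the total time in the risk zone

Let $\sigma>0$ and write $Q=Q(\infty)$. The right side of (10) equals $\int_0^1(1+4\mu x/\sigma)^{-1/2}dx$. This is the *MGF* of

$$Q_*=2UZ^2/\sigma,$$

with $U$ uniform on $(0,1)$ and $Z$ an independent standard normal variable.

Integrating (10) over $\mu$ shows that $\boldsymbol EB(Q)\ge\boldsymbol EB(Q_*)$ for every function $B(x)=\int(1-e^{-\mu x})\Pi(d\mu)$ with $\Pi\ge0$. The functions $x^\nu$, $0<\nu<1$, and $\ln(1+x/x_0)$, $x_0>0$, have this form. Including the limits $\nu\uparrow1$ and $x_0\downarrow0$, we obtain

$$\boldsymbol EQ^\nu\ge\frac{\Gamma(\nu+\frac12)}{\sqrt\pi\,(1+\nu)}\Big(\frac4\sigma\Big)^\nu\quad(0<\nu\le1),\qquad e^{\boldsymbol E\ln Q}\ge\frac{e^{-1-\gamma_E}}{\sigma}, \tag{21}$$

where $\gamma_E$ is Euler's constant. For $\nu=1$ the first bound is $1/\sigma$.

Markov's inequality gives $P\{Q\le t\}\le e^{\mu t}\sqrt{\sigma/\mu}$. With $\mu=1/(2t)$,

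$$P\{Q\le t\}\le\sqrt{2e\sigma t}. \tag{22}$$

The order is correct, since $P\{Q_*\le t\}\sim2\sqrt{\sigma t/\pi}$ as $t\to0$. So a time of order $1/\sigma$ in the risk zone is typical of trajectories, and is not an effect of rare ones.

The right side $m$ of (10) solves $\mu m^2=\sigma(1-m)$. Hence every $\mu>0$ provides a lower bound on dissipation,

$$\sigma\ge\frac{\mu\,(\boldsymbol Ee^{-\mu Q})^2}{1-\boldsymbol Ee^{-\mu Q}}. \tag{23}$$

It uses only the sign of the current, and requires no knowledge of the states.

### 3.7. Survival with zero initial capital

**Theorem 2.** *For every network, current and initial distribution, and for all $s\ge0$,*

$$\sum_ip_i\int_0^\infty\varphi_i(s,z)^2dz\le\rho_+(s)^2. \tag{24}$$

*In particular, with the dynamical activity $K=\sum_ip_iq_i$,*

$$\sum_ip_iq_i\Phi_i^2\le\sigma,\qquad \sum_i\frac{p_iq_i}{K}\Phi_i\le\sqrt{\frac\sigma K}. \tag{25}$$

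*Proof.* Clearly $D_i(s,\mu;\vartheta)\ge\varphi_i(s,\mu\vartheta)$. Theorem 1 then gives $\sum_ip_i\int_0^\mu\varphi_i^2dz\le\mu m_+^2$. As $\mu\to\infty$ the right side tends to $\rho_+(s)^2$, which proves (24).

On the event defining $\Phi_i$ we have $Q^+(\infty)=0$, and $Q^0(\infty)$ is the first holding time. This time is exponential with rate $q_i$ and is independent of the sequence of jumps. Hence $\varphi_i(0,z)\ge q_i\Phi_i/(q_i+z)$. Inserting this in (24) gives the first inequality of (25). The second follows by the Cauchy–Schwarz inequality. ∎

In a steady state, the probability that a typical jump takes the current below its previous level for good is therefore at most the square root of the entropy production per jump.

### 3.8. Moment of the maximum

**Theorem 3.** *If $p$ is stationary, then for every current and all $s,\mu>0$,*

$$\boldsymbol Ee^{-\mu T(\theta_s)}\le\frac{\rho_+(s)}{\rho_-(s+\mu)}. \tag{26}$$

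*Proof.* We use the classical splitting at the maximum; see [3] for Markov additive processes. Writing $1/|\mathcal M|=\int_0^\infty e^{-z|\mathcal M|}dz$, we have

$$\boldsymbol Ee^{-\mu T(\theta_s)}=s\int_0^\infty\! dz\int_0^\infty\! dt_1\int_0^\infty\! dt_2\;e^{-(s+\mu)t_1-st_2}\,\boldsymbol E\big[e^{-z|\mathcal M(t_1+t_2)|};\ t_1\in\mathcal M(t_1+t_2)\big].$$

Given $X(t_1)=i$, the past and the future are independent. The past $\zeta(t_1-t)-\zeta(t_1)$ is the current, with the same increments $d_e$, of the reversed network started at $i$. That network has rates $b_e/p_{e_0}$ along $e$ and $a_e/p_{e_1}$ against it, so it has the same $\sigma$.

The event $t_1\in\mathcal M$ means that neither part enters the risk zone. On this event $|\mathcal M|$ is the sum of the times the two parts spend at level zero. Denoting the function (6) of the reversed network by $\hat\varphi_i$, we get

$$\boldsymbol Ee^{-\mu T(\theta_s)}=\frac1{s+\mu}\sum_ip_i\int_0^\infty\hat\varphi_i(s+\mu,z)\,\varphi_i(s,z)\,dz\le\frac{\rho_+(s+\mu)\,\rho_+(s)}{s+\mu}.$$

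The last step uses the Cauchy–Schwarz inequality and (24). By (7), the right side is that of (26). ∎

If the mean current is negative, then $\zeta\to-\infty$ and we may let $s\downarrow0$. At $\mu=6\sigma$ the bound equals $1/2$. Since $1-e^{-\mu T}\le\mu T$, this gives $\boldsymbol ET(\infty)\ge1/(12\sigma)$.

The Brownian value of the left side of (26) is $m_+$. Our bound equals it at $\sigma=0$ and is asymptotic to it as $\mu\to\infty$, but is larger otherwise. We do not claim that (26) is sharp for $\sigma>0$.

## 4. Example. Unicyclic network with affinity *A*

### 4.1. Exact *MGF* for uniform rates

In the steady state of a ring with arbitrary rates, $\sigma=JA$, where $J$ is the mean number of cycles per unit time. All the bounds above then depend on the single product $JA$.

For the uniform ring of [1] the functional can be found exactly. There are $N$ states, $p_i=1/N$ and $k^+/k^-=e^{A/N}$. The current makes steps $\pm1/N$. Put

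$$v=k^--k^+,\qquad K=k^++k^-,\qquad \alpha=|A|/N,\qquad R(s)=\sqrt{v^2+2Ks+s^2}.$$

Then $\sigma=|v|\alpha$.

The Laplace transform $L_\downarrow(s)$ of the time needed to descend one step is the smaller root of $(K+s)L=k^-+k^+L^2$. The transform $L_\uparrow(s)$ for an ascent is obtained by exchanging $k^+$ and $k^-$. Hence

$$k^+(1-L_\downarrow(s))=\tfrac12(R(s)-v-s),\qquad k^-(1-L_\uparrow(s))=\tfrac12(R(s)+v-s).$$

The function $D=D_i$ does not depend on $i$. Decomposing at the first jump and the following return to zero gives

$$(s+\mu\vartheta)D-s=k^+(1-L_\downarrow(s+\mu))(w_0-D)+k^-(1-L_\uparrow(s))(1-D).$$

Its solution is

$$D(s,\mu;\vartheta)=\frac{R(s)+v+w_0[R(s+\mu)-v]}{R(s)+R(s+\mu)+\mu(2\vartheta-1)}. \tag{27}$$

The formula extends to $s=0$ by continuity.

### 4.2. Sharpness of the bounds

Fix $\sigma>0$ and let $\alpha\to0$, with $v=\pm\sigma/\alpha$ and $K=|v|\coth(\alpha/2)$. Then $K\to\infty$ and $2v^2/K\to\sigma$.

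Divide the numerator and denominator of (27) by $\sqrt{K/2}$. After this division,

$$R(s)+v\to2\rho_\pm(s),\qquad R(s+\mu)-v\to2\rho_\mp(s+\mu),$$

and the term containing $\vartheta$ vanishes. Uniformly in $\vartheta$,

$$D\ \longrightarrow\ \frac{\rho_\pm(s)+w_0\rho_\mp(s+\mu)}{\rho_\pm(s)+\rho_\mp(s+\mu)}=m_\pm ,$$

where the last equality is (20), and holds at $s=0$ by continuity.

Thus both sides of (9), and the right side of (10), are approached at fixed $\sigma$. For $\sigma=0$ the two sides of (9) coincide. This completes the proof of Theorem 1.

The remaining features of the statement are also necessary. Let $s=0$ and $v>0$.

*The weight $1/2$ in (2) cannot be lowered.* Differentiating (27) at $\mu=0$ gives

$$\boldsymbol E[Q^++\vartheta Q^0]=\frac{k^+}{v^2}+\frac\vartheta v=\frac1\sigma\Big[1+\big(\vartheta-\tfrac12\big)\alpha+O(\alpha^2)\Big]. \tag{28}$$

For $\vartheta<1/2$ and small $\alpha$ this is less than $1/\sigma$, so (10) fails at small $\mu$.

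*The exponent $2$ in (4) cannot be raised.* Since $R(\mu)\le K+\mu$, we have $D\ge v/(k^-+\mu\vartheta)$. So $\int_0^1D^\nu d\vartheta$ is at least of order $1/\mu$ for large $\mu$. But $m_+^\nu\sim(\sigma/\mu)^{\nu/2}$, which is smaller when $\nu>2$.

*The constant in (24) is optimal.* The same first-jump decomposition gives $\varphi_i(0,z)=v/(k^-+z)$. The left side of (24) is then $\sigma(1-e^{-\alpha})/\alpha$, which tends to $\sigma=\rho_+(0)^2$.

### 4.3. Comparison with the exponential approximation

For the parameters of [1], $N=5$, $A=-1$ and $k^-=1$, Eq. (28) gives $\boldsymbol EQ=(\alpha/2)\coth(\alpha/2)/\sigma\approx27.68$. The universal bound is $1/\sigma\approx27.58$.

The model with exponential jumps, Eqs. (26) and (44) of [1] at level zero, gives $k^+/v^2\approx24.92$. By (28) this is exactly the mean of $Q^+$, so that model omits the time spent on the boundary. Its value may lie below $1/\sigma$ because its jumps have no reverse.

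## 5. Other examples

### 5.1. Two-level model

Take states $0$ and $1$ with rates $\kappa$ for $0\to1$ and $\eta$ for $1\to0$, and let $\zeta(t)=X(t)-X(0)$. The initial flux is $j=p_1\eta-p_0\kappa$, and $\sigma=j\ln(p_1\eta/p_0\kappa)$.

Suppose time is penalized at rate $\mu_1$ in state $1$ and at rate $\mu_0$ in state $0$. The first-jump equations give

$$D_i=\frac{s(s+\kappa+\eta+\mu_{1-i})}{(s+\eta+\mu_1)(s+\kappa+\mu_0)-\kappa\eta}.$$

For a start from $1$ the penalties are $(\mu_1,\mu_0)=(\mu\vartheta,0)$, and for a start from $0$ they are $(\mu,\mu\vartheta)$. Integration over $\vartheta$ gives

$$\mathcal D^2=\frac{s}{s+\mu}\Big[1+\frac{j\mu}{s(s+\kappa+\eta)+\mu(s+\kappa)}\Big]. \tag{29}$$

Here entropy is produced only by relaxation. The deviation from $s/(s+\mu)$ takes either sign and is of order $\sqrt\sigma$ near equilibrium, as (9) allows.

### 5.2. Particles with reversible binding

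The change of any function of the state is a current. One instance is the change in the number of particles bound to a target, in the birth–death description discussed in Section 5.2 of [1].

In equilibrium $\sigma=0$, and Theorems 1 and 3 give, for all binding and unbinding rates,

$$\mathcal D^2=\frac s{s+\mu},\qquad \boldsymbol Ee^{-\mu Q(\theta_s)}\le\sqrt{\frac s{s+\mu}},\qquad \boldsymbol Ee^{-\mu T(\theta_s)}\le\sqrt{\frac s{s+\mu}}. \tag{30}$$

The square root is the transform of Lévy's arcsine law [19]. In this equilibrium case the equality has an elementary explanation of the Sparre Andersen type [20]: the past and the future of a state are independent copies of each other, and the rank of a uniformly chosen instant is uniform.

Unlike the limit theorems of [12, 13], relations (30) hold for every mean observation time. If the particles are prepared out of equilibrium, (9) bounds the departure from the equality in (30) by the initial dissipation alone.

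## 6. Conclusion

The Brownian sojourn formula that served in [1] as one solvable example is the sharp bound for every current of every finite Markov network. The bound controls the whole *MGF*, holds for any positive initial distribution, and contains one physical parameter. The uniform ring approaches it as the affinity per step tends to zero.

The initial level has a special role. For a positive level no lower bound on the sojourn time in terms of $\sigma$ alone can hold, because shrinking all increments $d_e$ leaves $\sigma$ unchanged. For a negative level the sojourn time is at least $Q$, so (10) remains valid.

Three questions are not settled here. The first is whether (10) can be strengthened to stochastic ordering of $Q$ and $Q_*$. The second is whether the right side of (26) can be replaced by the Brownian value $m_+$. The third is the extension to continuous state spaces, such as the nonlinear diffusion considered in [1].
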